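\documentclass[12pt,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amssymb}
\usepackage[cmex10]{amsmath}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{definition}{\textbf{Definition}}
\newtheorem{algorithm}{\textbf{Algorithm}}
\newtheorem{example}{\textbf{Example}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title{Systematic Deletions/Insertions of $0$'s Error Control Codes without Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tallini, Alqwaifly and Bose proved that, for all $t$ and $k$, it is possible to encode $k$ bits efficiently into a systematic code of length $n\leq k+t\log_{2}k+o(t\log n)$ which corrects $t$ deletions and/or insertions of $0$'s, detects $t+1$ of them, and detects all unidirectional patterns of them. Their design protects its check symbols recursively and ends in a concatenated base code. This paper gives a short, self-contained proof of their theorem in which the check symbols are not protected by any error correcting code. Each check is a value of a polynomial attached to the information word, and is sent as a balanced word. For $t\leq k$, decoding needs one run of the Extended Euclidean Algorithm (EEA), and its correctness follows from one degree count. For $t>k$ the codeword is repeated. The resulting length is
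$$
n\leq k+t\log_{2}k+\tfrac{1}{2}\,t\log_{2}\log_{2}(4k)+7t
$$
for all $k\geq1$ and $t\geq0$, which also sharpens the lower order term.
\end{abstract}

\begin{IEEEkeywords}
deletion/insertion of zeros, sticky errors, $L_{1}$ distance, systematic codes, balanced codes, rational interpolation.
\end{IEEEkeywords}

\section{Introduction}
\label{secintro}
A receiver whose clock drifts may misjudge the length of a run of equal symbols while still seeing every transition between runs. After the Gray mapping, such repetition (or sticky) errors become deletions and insertions of the symbol $0$, and the $1$'s are untouched. We call the deletion or insertion of a single $0$ a \emph{$0$-error}. For example, one $0$-deletion and two $0$-insertions change $0100110$ into $10001010$.

Let $\Z_{2}^{*}$ be the set of finite binary words, and let $l(X)$ and $w(X)$ be the length and the Hamming weight of $X\in\Z_{2}^{*}$. Let $d(X,Y)$ be the least number of $0$-errors which change $X$ into $Y$, with $d(X,Y)=\infty$ if this cannot be done. As usual in this model, the receiver knows where the received word begins and ends. The following is the error control requirement of \cite[Definition 2]{TAB}.

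\begin{definition}[error control capability]
\label{defcode}
A code $\mathcal{C}\subseteq\Z_{2}^{n}$ is \emph{$t$-Symmetric $0$-Error Correcting/$(t+1)$-Symmetric $0$-Error Detecting/All Unidirectional $0$-Error Detecting} ($t$-Sy$0$EC/$(t+1)$-Sy$0$ED/AU$0$ED) if it has a decoder which maps each received word $Y$ to an estimate $\tilde{E}$ and a flag $cor\in\{0,1\}$ so that, for every sent word $E\in\mathcal{C}$:
\begin{itemize}
\item[C1)] if $d(E,Y)\leq t$, then $cor=1$;
\item[C2)] if $d(E,Y)\leq t+1$ and $cor=1$, then $\tilde{E}=E$;
\item[C3)] if $Y$ arises from $E$ by $0$-deletions only, or by $0$-insertions only, and $cor=1$, then $\tilde{E}=E$.
\end{itemize}
\end{definition}

The study of this channel goes back to Levenshtein \cite{LEV65}. Codes for repetition errors were later designed in \cite{DOL10,TAL10b,MAH17}, and the connection with the $L_{1}$ metric is developed in \cite{TAL23}. A systematic code has to cope with errors in its own check part, and the usual remedy is to encode that part again. For instance, in a related model with constant $t$, Wang, Vu and Tan \cite{WVT23} follow the check with a second check and a repetition code. The work closest to ours is that of Tallini, Alqwaifly and Bose \cite{TAB}, whose main theorem gives efficient systematic codes of length $n\leq k+t\log_{2}k+o(t\log n)$ for all $t$ and $k$. There the check is a list of coefficients of a polynomial. It is placed after a synchronization marker and encoded recursively against $t-1$ errors. The recursion ends in a Reed--Solomon code concatenated with inner $0$-error correcting codes, whose parameters are then optimized.

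The contribution of this paper is a direct proof of that theorem, in the following stronger form.

\begin{theorem}[main theorem]
\label{thmain}
For all integers $k\geq1$ and $t\geq0$ there is an explicit systematic encoding $\E:\Z_{2}^{k}\to\Z_{2}^{n}$ onto a $t$-Sy$0$EC/$(t+1)$-Sy$0$ED/AU$0$ED code with
\begin{equation}
\label{eqmain}
n\leq k+t\log_{2}k+\tfrac{1}{2}\,t\log_{2}\log_{2}(4k)+7t.
\end{equation}
In particular, $n\leq k+t\log_{2}k+o(t\log n)$ as $n$ increases, with no restriction on $t$. Construction, encoding and decoding take time polynomial in $k$ and $t$, and decoding is done with the EEA.
\end{theorem}

The idea is to send \emph{values} of the polynomial instead of its coefficients. Suppose two information words are at distance $2e\leq 2t$. The quotient of their polynomials is a nonconstant rational function of degree $e$ which equals $1$ at the origin. So the two polynomials agree at no more than $e-1$ of $t$ further points. If each value is written as a balanced word, every disagreement adds at least $2$ to the distance, and the total is at least
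$$
2e+2(t-e+1)=2t+2.
$$
Hence the checks need no protection of their own, just as the parity symbols of a Reed--Solomon code need none.

The ingredients are known. Describing a word by its runs of $0$'s is due to Levenshtein \cite{LEV65}. Our polynomial is a $\sigma$-polynomial of Tallini and Bose \cite{TAL11}, and (\ref{eqkey}) below is their key equation; see \cite{KBZ26} for recent multiset codes of a similar kind. Recovering the difference of two sets from values of such polynomials is the set reconciliation method of Minsky, Trachtenberg and Zippel \cite{MTZ03}. Absorbing wrong values into an error locator is the method of Welch and Berlekamp \cite{WB86}, which is also known to apply to rational functions (see \cite{AGL25} and its references). Balanced words separated by $1$'s, for which an erasure costs one $0$-error and a wrong symbol costs two, appear in the base code of \cite[Section V-B]{TAB}. Locating a balanced check by counting $1$'s from the right appears in \cite{WVT23}. What we add is the combination in which the errors in the information word and in the checks are charged to the same degree count. This removes the recursion, the markers and the base codes.

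Section \ref{secback} collects some elementary facts. Section \ref{secdesign} defines the codes and proves that their decoders are correct. Section \ref{secred} bounds the redundancy and the complexity, and Section \ref{secconcl} concludes.

\section{Background on $0$-Errors, the $L_{1}$ Metric and the EEA}
\label{secback}
A word $X$ of weight $w$ can be written in exactly one way as $X=0^{v_{1}}10^{v_{2}}1\cdots10^{v_{w+1}}$. Put $v_{i}(X)=v_{i}$ and $V(X)=(v_{1},\ldots,v_{w+1})$. A $0$-error preserves $w$ and changes one $v_{i}$ by $\pm1$, and every such change which keeps $v_{i}\geq0$ is a $0$-error. So $d(X,Y)=\infty$ if $w(X)\neq w(Y)$, and
\begin{equation}
\label{eqL1}
d(X,Y)=\sum_{i=1}^{w+1}|v_{i}(X)-v_{i}(Y)|\qquad\mbox{if $w(X)=w(Y)=w$}.
\end{equation}
Each $0$-error changes the length by one, and hence
\begin{equation}
\label{eqeven}
\mbox{$X\neq Y$ and $l(X)=l(Y)$}\quad\Longrightarrow\quad d(X,Y)\in\{2,4,6,\ldots\}\cup\{\infty\}.
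\end{equation}
Also, $V(X1X')$ is $V(X)$ followed by $V(X')$. Therefore any word with the same weight as $X_{1}1X_{2}1\cdots1X_{q}$ splits uniquely as $Y_{1}1Y_{2}1\cdots1Y_{q}$ with $w(Y_{i})=w(X_{i})$ for all $i$, and then
\begin{equation}
\label{eqadd}
d(X_{1}1\cdots1X_{q},\,Y_{1}1\cdots1Y_{q})=\sum_{i=1}^{q}d(X_{i},Y_{i}).
\end{equation}

We use the EEA in its textbook role of rational interpolation \cite[Sections 5.7 and 5.8]{GG13}. Let $J$ be a set of $m+1$ elements of a field, let $y_{j}$, $j\in J$, be field elements, and let $0\leq a\leq m$. Then $O(|J|^{2})$ field operations give polynomials $A$ and $B\neq0$ with
\begin{equation}
\label{eqEEA}
\deg A\leq a,\qquad\deg B\leq m-a,\qquad A(j)=y_{j}B(j)\quad\mbox{for all $j\in J$}.
\end{equation}
Namely, let $R$ be the polynomial of degree at most $m$ with $R(j)=y_{j}$, and run the EEA on $M=\prod_{j\in J}(z-j)$ and $R$. The first polynomial of degree at most $a$ in the remainder sequence $M,R,\ldots$ has the form $A=UM+BR$. Here $\deg B$ is $m+1$ minus the degree of the preceding remainder, so $\deg B\leq m-a$.

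\section{Systematic Code Design}
\label{secdesign}

\subsection{The Basic Code}
Let $0\leq r\leq k$. The basic code will correct $r$ $0$-errors. Let $p$ be the least prime greater than $k+r+1$, and let $h$ be the least positive integer with $\binom{2h}{h}\geq p-1$. For $c\in\F_{p}-\{0\}=\{1,\ldots,p-1\}$, let $\beta(c)$ be the $c$-th word of length $2h$ and weight $h$ in lexicographic order.

To a word $X$ of any length and of weight $w\leq k$ we attach the polynomial
\begin{equation}
\label{eqsigma}
\sigma_{X}(z)=\prod_{i=1}^{w+1}\left(1+\frac{z}{i}\right)^{v_{i}(X)}\in\F_{p}[z].
\end{equation}
Since $p>k+r+1$, the elements $-1,\ldots,-(k+1)$ and $0,1,\ldots,r$ of $\F_{p}$ are all distinct. Thus $v_{i}(X)=\mult_{-i}(\sigma_{X})$, the multiplicity of $-i$ as a root of $\sigma_{X}$. Moreover $\sigma_{X}(0)=1$, and $\sigma_{X}(j)\neq0$ for $j=1,\ldots,r$. The basic codeword of $X\in\Z_{2}^{k}$ is
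\begin{equation}
\label{eqbasic}
\E_{0}(X)=X\;1\,\beta(\sigma_{X}(1))\;1\,\beta(\sigma_{X}(2))\;\cdots\;1\,\beta(\sigma_{X}(r)),
\end{equation}
and its length is $k+r(2h+1)$.

\begin{algorithm}[decoding of the basic code]
\label{algbasic}\rm
\mbox{}\\
{\bf Input}: a word $Y\in\Z_{2}^{*}$.\\
{\bf Output}: a word in $\Z_{2}^{k}$, or failure.\\
{\bf S1}: By counting $1$'s from the right, write $Y=Z1Y_{1}1\cdots1Y_{r}$ with $w(Y_{j})=h$ for all $j$. Fail if this is impossible or if $w(Z)>k$.\\
{\bf S2}: Set $c_{0}=1$, and set $c_{j}=\beta^{-1}(Y_{j})$ whenever $Y_{j}$ is in the image of $\beta$. Let $J\subseteq\{0,\ldots,r\}$ be the set of indices for which $c_{j}$ has been set. Let $m=|J|-1$ and $\Delta=k-l(Z)$. Fail if $|\Delta|>m$.\\
{\bf S3}: With the EEA, solve (\ref{eqEEA}) for $a=\lfloor(m+\Delta)/2\rfloor$ and $y_{j}=c_{j}/\sigma_{Z}(j)$. (Then $A\neq0$, because no $y_{j}$ is zero and $B$ has at most $m$ roots.)\\
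{\bf S4}: For $i=1,\ldots,w(Z)+1$, compute the integer $u_{i}=v_{i}(Z)+\mult_{-i}(A)-\mult_{-i}(B)$. If these are the run lengths $V(X')$ of a word $X'\in\Z_{2}^{k}$, output $X'$. Otherwise fail.
\end{algorithm}

\begin{theorem}[correctness of Algorithm \ref{algbasic}]
\label{thbasic}
If $X\in\Z_{2}^{k}$ and $d(\E_{0}(X),Y)\leq r$, then Algorithm \ref{algbasic} outputs $X$. Consequently, distinct basic codewords are at distance at least $2r+2$.
\end{theorem}
\begin{IEEEproof}
As $Y$ and $\E_{0}(X)$ have the same weight, step S1 succeeds and $w(Z)=w(X)$. Write $\sigma_{X}/\sigma_{Z}=P/Q$ in lowest terms. Then, by (\ref{eqL1}) and (\ref{eqsigma}),
\begin{equation}
\label{eqkey}
\sigma_{X}Q=\sigma_{Z}P,
\end{equation}
with $\deg P+\deg Q=d(X,Z)$ and $\deg P-\deg Q=\Delta$.

Let $G=\{j\in J:c_{j}\neq\sigma_{X}(j)\}$ and $\Lambda(z)=\prod_{j\in G}(z-j)$, and note that $0\notin G$. Each of the $r-m$ blocks $Y_{j}$ with $j\notin J$ is at distance at least $1$ from the block that was sent. By (\ref{eqeven}), each $Y_{j}$ with $j\in G$ is at distance at least $2$ from it. So (\ref{eqadd}) gives $d(X,Z)+(r-m)+2|G|\leq r$, that is,
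$$
\deg(\Lambda P)+\deg(\Lambda Q)\leq m.
$$
The difference of these two degrees is $\Delta$. Hence $|\Delta|\leq m$, so that step S2 succeeds, and
$$
\deg(\Lambda P)\leq\left\lfloor\frac{m+\Delta}{2}\right\rfloor=a,
\qquad
\deg(\Lambda Q)\leq\frac{m-\Delta}{2}\leq m-a.
$$
Therefore the polynomial $\Lambda(AQ-BP)$ has degree at most $m$. It vanishes on $G$ because $\Lambda$ does. It vanishes at each $j\in J-G$ because there $A(j)=y_{j}B(j)$ by (\ref{eqEEA}) and $P(j)=y_{j}Q(j)$ by (\ref{eqkey}). It thus has $m+1$ roots, and so $AQ=BP$. With (\ref{eqkey}), this gives $A\sigma_{Z}=B\sigma_{X}$. Comparing multiplicities at $-i$ yields $u_{i}=v_{i}(X)$ for every $i$, and step S4 outputs $X$.

If $X\neq X'$ and $d(\E_{0}(X),\E_{0}(X'))\leq2r$, some word on a shortest path between the two codewords is within distance $r$ of both. It would be decoded both as $X$ and as $X'$, which is impossible. So the distance exceeds $2r$, and by (\ref{eqeven}) it is at least $2r+2$.
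\end{IEEEproof}

\begin{example}
Let $k=3$ and $r=2$, so that $p=7$ and $h=2$. For $X=010$ we have $\sigma_{X}(z)=(1+z)(1+z/2)$, $\sigma_{X}(1)=3$ and $\sigma_{X}(2)=6$. Hence $\E_{0}(X)=010\;1\,0110\;1\,1100$. Suppose that $Y=10\;1\,01010\;1\,1100$ is received. Then $Z=10$, $J=\{0,2\}$, $m=\Delta=a=1$, $y_{0}=1$ and $y_{2}=6/2=3$. Step S3 gives $A=1+z$ and $B=1$. Step S4 turns $V(Z)=(0,1)$ into $(1,1)=V(X)$.
\end{example}

\subsection{The Code for All $t$ and $k$}
We keep $r\leq k$ so that the field stays small, and reach larger values of $t$ by ordinary repetition. Given $k$ and $t$, let
$$
s=\left\lfloor\frac{t}{k+1}\right\rfloor+1
\qquad\mbox{and}\qquad
r=\left\lfloor\frac{t}{s}\right\rfloor.
$$
Then
\begin{equation}
\label{eqsr}
(s-1)(k+1)\leq t<s(k+1)
\qquad\mbox{and}\qquad
sr\leq t<s(r+1).
\end{equation}
In particular $r\leq k$. The codeword of $X\in\Z_{2}^{k}$ is
\begin{equation}
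\label{eqfull}
\E(X)=\E_{0}(X)\,1\,\E_{0}(X)\,1\cdots1\,\E_{0}(X)\in\Z_{2}^{n},
\end{equation}
with $s$ copies of $\E_{0}(X)$. It begins with $X$, so the encoding is systematic. If $t\leq k$, then $s=1$, $r=t$ and $\E=\E_{0}$.

\begin{algorithm}[$t$-Sy$0$EC/$(t+1)$-Sy$0$ED/AU$0$ED decoding]
\label{algfull}\rm
\mbox{}\\
{\bf Input}: a word $Y\in\Z_{2}^{*}$.\\
{\bf Output}: an estimate $\tilde{E}$ and a flag $cor$.\\
{\bf S1}: Write $Y=W_{1}1\cdots1W_{s}$ with $w(W_{1})=\cdots=w(W_{s})$. If this is impossible, or if $|l(Y)-n|>t$, go to S3.\\
{\bf S2}: For $i=1,\ldots,s$, run Algorithm \ref{algbasic} on $W_{i}$. If it returns a word $X'$ with $d(\E(X'),Y)\leq t$, output $\tilde{E}=\E(X')$ and $cor=1$, and stop.\\
{\bf S3}: Output any codeword and $cor=0$.
\end{algorithm}

\begin{theorem}[correctness of Algorithm \ref{algfull}]
\label{thfull}
Algorithm \ref{algfull} satisfies C1), C2) and C3) of Definition \ref{defcode} for the code (\ref{eqfull}).
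\end{theorem}
\begin{IEEEproof}
Let $E=\E(X)$ be sent.

C1) If $d(E,Y)\leq t$, the tests in S1 are passed. By (\ref{eqadd}) and $t<s(r+1)$, some $W_{i}$ is within distance $r$ of $\E_{0}(X)$. By Theorem \ref{thbasic} this $W_{i}$ yields $X$, which passes the test in S2. So $cor=1$ is output, at this value of $i$ or earlier.

C2) If $X'\neq X$, then (\ref{eqadd}) and Theorem \ref{thbasic} give $d(E,\E(X'))\geq s(2r+2)\geq2t+2$ (the distance is infinite when $w(X')\neq w(X)$). On the other hand, if $cor=1$ and $d(E,Y)\leq t+1$, then $d(E,\tilde{E})\leq2t+1$. So $\tilde{E}=E$.

C3) If the errors are all deletions or all insertions, there are exactly $|l(Y)-n|$ of them. If $cor=1$, this number is at most $t$ by S1, and C2) applies.
\end{IEEEproof}

\section{Redundancy Analysis}
\label{secred}
\begin{IEEEproof}[Proof of Theorem \ref{thmain}]
By Theorem \ref{thfull}, only the length and the complexity remain to be bounded. From (\ref{eqbasic}), (\ref{eqsr}) and (\ref{eqfull}),
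\begin{equation}
\label{eqlength}
n=k+(s-1)(k+1)+sr(2h+1)\leq k+t(2h+2).
\end{equation}
Bertrand's postulate (for $N\geq2$ there is a prime strictly between $N$ and $2N$) gives $p-1\leq4k$. Put $g=h-1$ and suppose $g\geq1$. By the minimality of $h$ we have $\binom{2g}{g}<4k$. The standard estimates $\binom{2g}{g}\geq2^{g}$ and $\binom{2g}{g}\geq4^{g}/(2\sqrt{g})$ then give, in turn,
$$
g<\log_{2}(4k)
\qquad\mbox{and}\qquad
4^{g}<8k\sqrt{\log_{2}(4k)}.
$$
The last inequality also holds for $g=0$. Taking logarithms,
$$
2h+2=2g+4<\log_{2}k+\tfrac{1}{2}\log_{2}\log_{2}(4k)+7,
$$
and (\ref{eqmain}) follows from (\ref{eqlength}). Since $k\leq n$, the last two terms of (\ref{eqmain}) are $O(t\log\log n)=o(t\log n)$, uniformly in $t$ and $k$.

The prime $p=O(k)$ and a table for $\beta$, which has at most $4k$ entries of $O(\log(4k))$ bits, can be computed in time polynomial in $k$. Encoding evaluates a product of at most $k$ linear factors at $r$ points. In Algorithm \ref{algbasic}, passing S2 ensures $l(Z)\leq2k$. Step S3 then makes at most $r+1$ similar evaluations and solves (\ref{eqEEA}) once. Step S4 divides polynomials of degree at most $r$ by linear factors $O(k)$ times. So the encoder and Algorithm \ref{algbasic} each use $O(k(r+1))$ operations in $\F_{p}$. By (\ref{eqsr}), Algorithm \ref{algfull} uses $O(sk(r+1))=O(k(t+1))$ such operations. Its remaining work is parsing, table look-up and at most $s\leq t+1$ distance computations, each done in one pass by (\ref{eqL1}).
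\end{IEEEproof}

The lower order term obtained in \cite[Section VII]{TAB} is $O\bigl(t\sqrt{\log k}\,\log\log(t\log k)\bigr)$, while here it is $O(t\log\log k)$. When $\log t=o(\log n)$, the least possible redundancy is $t\log_{2}n+o(t\log n)$ \cite{TAL23}. In that range the present codes, like those of \cite{TAB}, are therefore asymptotically optimal.

Table \ref{tabred} compares the exact redundancy given by (\ref{eqlength}) with the values tabulated in \cite{TAB}. The designs of \cite{TAB} remain shorter in some cases, for instance for $t=1$ and for $k=t=256$.

\begin{table}[ht]
\caption{Redundancy $n-k$ of the code (\ref{eqfull}), with the value from \cite{TAB} in parentheses.}
\label{tabred}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$k\backslash t$ & $1$ & $2$ & $8$ & $64$ & $256$\\\hline\hline
$2^{8}$ & $13$ ($11$) & $26$ ($27$) & $104$ ($169$) & $832$ ($946$) & $3328$ ($2327$)\\\hline
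$2^{10}$ & $15$ ($13$) & $30$ ($31$) & $120$ ($195$) & $960$ ($1661$) & $3840$ ($4066$)\\\hline
$2^{20}$ & $25$ ($23$) & $50$ ($52$) & $200$ ($311$) & $1600$ ($2658$) & $6400$ ($10607$)\\\hline
\end{tabular}
\end{table}

\section{Concluding Remarks}
\label{secconcl}
Systematic $0$-error control with redundancy $t\log_{2}k+o(t\log n)$ needs only one layer of checks. When the checks are values of the $\sigma$-polynomial, an error in the information word adds one to the total degree of the unknown rational function. An erased check removes one interpolation point and takes at least one error. A wrong check adds two to the total degree and takes at least two errors. All three are therefore handled by the same interpolation.

The term $\frac{1}{2}t\log_{2}\log_{2}(4k)$ in (\ref{eqmain}) is the cost of balancing each check separately. We do not know whether an equally simple design achieves redundancy $t\log_{2}k+O(t)$.

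\end{document}
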